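\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\go}{\mathfrak{o}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
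\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\hfill\mbox{\rule{1.2mm}{3mm}}\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Resolution of turning points for meromorphic connections\\
flat along a singular foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the resolution of turning points of Mochizuki and Kedlaya
to flat connections which are defined only along a foliation.
For any foliation in any dimension, such a connection becomes locally
diagonal modulo logarithmic forms after a blow up and a ramified covering.
We deduce that it acquires a good formal structure
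if the foliation has rank one, and hence for every foliation on a surface.
\end{abstract}

\section{Introduction}

\subsection{Main result}

Let $X$ be a smooth irreducible complex algebraic variety of dimension $n$,
or the spectrum of the ring of convergent or of formal power series
in $n$ complex variables.
Let $K$ be its function field, and let $\Theta_K$ be the
$n$-dimensional $K$-vector space of meromorphic vector fields.
A \emph{foliation} is a $K$-subspace $\cF\subset\Theta_K$
closed under the Lie bracket, and its rank is $\dim_K\cF$.
No condition is imposed on its singularities or on its leaves.

Let $D\subset X$ be a hypersurface, and let $\cE$ be a locally free
$\cO_X(*D)$-module of rank $r$.
A \emph{flat connection along $\cF$} is a family of operators
$\nabla_\delta$ $(\delta\in\cF)$ on $\cE\otimes K$ which is $K$-linear in $\delta$,
satisfies the Leibniz rule, and has
$[\nabla_\delta,\nabla_\eta]=\nabla_{[\delta,\eta]}$.
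Its matrix in a frame has entries in the dual space $\cF^\vee$.
For $\cF=\Theta_K$, this is a meromorphic flat connection in the usual sense.
For $\cF=K\del$, it is an arbitrary linear system along the vector field $\del$,
such as the variational equation of a non-linear differential equation.

By a \emph{model} we mean a projective birational morphism $\pi:X'\to X$
with $X'$ regular, together with a simple normal crossing divisor
$D'\supset\pi^{-1}(D)$.
By a \emph{covering} of it we mean the normalization $q:Y\to X'$
in a finite Galois extension $K_1/K$, assumed \'etale outside $D'$.
We put $D_Y:=q^{-1}(D')$.
Let $\Lambda_Y$ be the image of $q^*\Omega^1_{X'}(\log D')$ in $K_1\otimes\cF^\vee$.
Its sections are called \emph{logarithmic}.

\begin{thm}\label{thm;main}
Let $(\cE,\nabla)$ be a flat connection along any foliation $\cF$.
There exist a model, a covering $Y$ and finitely many Zariski open sets $W$
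covering $Y$, such that the $\cO_Y(*D_Y)$-module induced by $\cE$
has a frame on each $W$ whose connection matrix $A$ satisfies
\[
 A_{ij}\in\Lambda_Y\qquad(i\neq j).
\]
Moreover, if an integer $N\geq 0$ is given in advance, we can arrange that
\[
 \epsilon_{ij}\,(A_{ii}-A_{jj})\in\Lambda_Y,
 \qquad
 A_{ij}\in\epsilon_{ij}^N\,\Lambda_Y\qquad(i\neq j)
\]
for some non-zero regular functions $\epsilon_{ij}$ on $W$.
\end{thm}

The theorem involves no completion, and its conclusion persists
under further blow ups.
From it we obtain formal decompositions.
Good formal structures along a foliation are defined in
Subsection \ref{subsection;good}.

\begin{thm}\label{thm;formal}
Let $(\cE,\nabla)$ be a flat connection along $\cF$.
\begin{enumerate}
\item
Let $\del\in\cF$ be non-zero.
On a suitable model, the restriction of $\nabla$ to the foliation $K\del$
has a good formal structure at every closed point,
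and the summands are preserved by the whole connection $\nabla$.
\item
If $\rank\cF=1$ or $\rank\cF=n$, then on a suitable model
$(\cE,\nabla)$ has a good formal structure along $\cF$ at every closed point.
In particular, this holds for every foliation on a surface.
\end{enumerate}
\end{thm}

The case $\cF=\Theta_K$ of (2) is known.
For surfaces it was conjectured by C.~Sabbah \cite{sabbah}.
T.~Mochizuki proved it for algebraic connections on projective surfaces
\cite[Theorem 1.1]{mochi1}, and then in all dimensions \cite{mochi2}.
K.~Kedlaya treated analytic and formal connections and
excellent schemes \cite{ked1,ked2}, and made the blow up functorial \cite{ked3}.
More recently, H.~Hu and J.-B.~Teyssier \cite{ht} bounded the degree of the turning locus,
and Mochizuki \cite{mochi3} showed that the resolutions can be taken in a bounded family
when the rank and the irregularity are bounded.
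All these results concern connections defined in every direction.
To our knowledge, Theorems \ref{thm;main} and \ref{thm;formal} are new
as soon as the leaves are transcendental, even for a vector field on the plane.
The proofs do not use the results just quoted,
so they also give a short new proof in the case $\cF=\Theta_K$.
(Our divisor $D'$ may be larger than $\pi^{-1}(D)$; see Remark \ref{rem;divisor}.)

For a foliation, Theorem \ref{thm;main} means that finitely many algebraic forms
control the irregular singularities on all the leaves at once.

\begin{cor}\label{cor;arcs}
Assume that $X$ is a projective variety.
There exist a non-empty open set $U\subset X$, a finite \'etale covering
$\widetilde U\to U$ and a finite set $\Sigma$ of algebraic one forms on $\widetilde U$
with the following property.
For any $\gamma:\Spec\C(\!(t)\!)\to\widetilde U$ tangent to $\cF$,
the connection $\gamma^*(\cE,\nabla)$ has a matrix in
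\[
 \diag(\gamma^*\omega_1,\ldots,\gamma^*\omega_r)+M_r(\C[\![t]\!])\,dt/t
\]
for some $\omega_1,\ldots,\omega_r\in\Sigma$.
\end{cor}

One would like to improve Theorem \ref{thm;main} to a formal direct sum
of blocks, each of which is a scalar form plus a logarithmic matrix.
This is false, already for $n=r=2$ (Proposition \ref{prop;example}).
The example explains why the regular parts of a good formal structure are tested only on
the logarithmic vector fields tangent to $\cF$.
With this definition, we do not know whether Theorem \ref{thm;formal} (2)
holds for $2\leq\rank\cF\leq n-1$.
In that range we prove Theorem \ref{thm;main} and Theorem \ref{thm;formal} (1),
and the complete formal decomposition at those points where
the diagonal forms satisfy an explicit condition (Remark \ref{rem;clean}).

\subsection{Main ideas}

The method of \cite{mochi1} is not available here,
because the $p$-curvature is defined only if $\cF$ is closed under $p$-th powers.
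As in \cite{ked2}, we use the compactness of the space of valuations,
and study one valuation at a time.
Unlike \cite{ked2}, we do not analyze the structure of the valuation,
and we do not reduce the singularities of $\cF$.
The local statement is Theorem \ref{thm;local}:
over an algebraically closed valued field,
a flat connection has a basis in which the off-diagonal entries are sums
$\sum c_l\,df_l/f_l$ with integral coefficients $c_l$.

The main observation is that this property descends from any larger valued field,
provided that the differentials of the new elements are adjoined freely.
Indeed, it is expressed by finitely many identities and inequalities,
and these can be specialized.
So we may work over a spherically complete field,
at the price of having infinitely many derivations.
There the Hahn-Banach theorem holds,
and a limit of norms gives a basis in which the connection matrix is as small as possible.
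The classical splitting and shearing arguments (see \cite{levelt}) show that,
for an irreducible connection, this matrix has norm at most $1$ up to a scalar.

A form of norm exactly $1$ need not be logarithmic.
The discrepancy gives a Lie algebra of matrices over the residue field.
We show that it is solvable, and remove it by Lie's theorem and one more shearing.

\section{Preliminary}

\subsection{Notation}

When $X$ is the spectrum of a power series ring,
$\Theta_K$ is spanned by the partial derivatives,
and $\Omega^1$ of a scheme projective over $X$ means the module of finite differentials.
In every case, a closed point of a model has residue field $\C$,
and $\Omega^1$ is free there on the differentials of a coordinate system.
We write $\Theta_{X'}(-\log D')$ for the dual of $\Omega^1_{X'}(\log D')$.
Resolution of singularities \cite{hironaka,temkin} applies to all these schemes.
Derivations are extended to algebraic extensions without comment.

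The value of a form $\theta$ on $\delta$ is written $\theta(\delta)$.
A change of frame by $g$ replaces a connection matrix $A$ with
\[
 A^g:=g^{-1}Ag+g^{-1}dg .
\]
Flatness, $dA+A\wedge A=0$, reads as follows on a pair $\delta,\eta$:
\begin{equation}\label{eq;flat}
 \delta A(\eta)-\eta A(\delta)+[A(\delta),A(\eta)]=A([\delta,\eta]).
\end{equation}

\subsection{Preliminary from valuation theory}

We use the following classical facts.
Let $\Kbar$ be an algebraic closure of $K$,
and let $\cV$ be the set of the valuation rings of $\Kbar$
which dominate some local ring of $X$.

\begin{description}
\item[(V1)]
Every $\go\in\cV$ has finite rank.
The set $\cV$ is quasi-compact for the topology generated by the subsets
$\{\go\mid c\in\go\}$, $c\in\Kbar$
(\cite[Chapter VI, \S17, and Appendix 2]{zs}).
\item[(V2)]
A field with a non-archimedean absolute value embeds isometrically
in an algebraically closed, spherically complete field $k$
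with $|k^\times|=\R_{>0}$ (see \cite{poonen}).
\item[(V3)]
Over such a field $k$, a bounded linear functional on a subspace of
an ultrametric seminormed space extends to the whole space with the same bound
\cite{ingleton}, and every finite dimensional ultrametric normed space
has an orthonormal basis (see \cite{vanrooij}).
\item[(V4)]
Let $(k,\go)\subset(k',\go')$ be algebraically closed, non-trivially valued fields.
Let $B\subset k'$ be a finitely generated $k$-algebra, and let
$c_1,\ldots,c_m\in B\cap\go'$.
Then there is a $k$-algebra homomorphism $s:B\to k$ with $s(c_l)\in\go$ for all $l$.
This follows from the model completeness theorem of A.~Robinson \cite{robinson}.
\item[(V5)]
A torsion-free module over a valuation ring is the filtered union of
its free submodules of finite rank.
\end{description}

\subsection{Good formal structure}\label{subsection;good}

Let $P$ be a closed point of a model $(X',D')$, and let $z_1,\ldots,z_n$ be
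coordinates at $P$ with $D'=\{z_1\cdots z_\ell=0\}$.
For a positive integer $e$, we put
\[
 R:=\C[\![z_1^{1/e},\ldots,z_\ell^{1/e},z_{\ell+1},\ldots,z_n]\!],
 \qquad
 R_*:=R[(z_1\cdots z_\ell)^{-1}],
\]
\[
 L:=R\otimes_{\cO_{X',P}}\bigl(\cF\cap\Theta_{X'}(-\log D')_P\bigr).
\]
Then $L$ is a finitely generated $R$-module of derivations of $R$,
closed under the bracket.
Let $\gm_R$ be the maximal ideal of $R$.
Any unit of $R_*$ is a unit of $R$ times a monomial
$z^m=z_1^{m_1}\cdots z_\ell^{m_\ell}$.

A \emph{form} at $P$ is an $R$-linear map $\omega:L\to R_*$.
It is \emph{logarithmic} if it is the restriction of an element of
$R\otimes\Omega^1_{X'}(\log D')_P$,
and \emph{weakly logarithmic} if $\omega(L)\subset R$.
The two notions agree if $\cF\cap\Theta_{X'}(-\log D')$ is a subbundle at $P$,
for example if $\cF=\Theta_K$.
If $\omega(L)=z^mR$, we put $\ord(\omega):=m$.
We order $\Q^\ell$ componentwise.

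\begin{df}\label{df;good}
A good formal structure of $(\cE,\nabla)$ along $\cF$ at $P$ consists of
an integer $e$, a finite set $\cI$ of closed forms, and a decomposition
$\cE\otimes R_*=\bigoplus_{\omega\in\cI}\cE_\omega$
stable under $\nabla_\delta$ $(\delta\in L)$, subject to the following conditions.
\begin{itemize}
\item
Each $\cE_\omega$ has a basis in which the matrix of $\nabla-\omega$ is weakly logarithmic.
\item
The non-zero elements of $\cI$, and the differences of distinct elements of $\cI$,
have orders in $\Q_{\leq0}^\ell\setminus\{0\}$, and these orders are totally ordered.
\end{itemize}
\end{df}

For $\cF=\Theta_K$, our forms will be $\omega=df$ with $f$ equal to $z^m$ times a unit.
Then $\ord(df)=m$, and we recover the usual notion
(\cite{sabbah}, \cite{mochi1}, \cite[\S1.2]{mochi3}).

\subsection{A sufficient condition for the formal decomposition}

The first half of the next proof is the classical argument of \cite{levelt},
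which is also used in \cite[\S2.5]{mochi1}.

\begin{prop}\label{prop;split}
Let $A:L\to M_r(R_*)$ be $R$-linear and satisfy {\rm(\ref{eq;flat})}, and let $\delta\in L$.
Assume that $A_{ij}(\delta)\in R$ for $i\neq j$, and that each
$A_{ii}(\delta)-A_{jj}(\delta)$ is either in $R$ or the inverse of an element of $\gm_R$.
Put $i$ and $j$ in the same block in the former case.
Then there is $g\in\GL_r(R)$ such that $A^g$ is block diagonal.
Moreover, $A^g(\eta)\equiv A(\eta)$ modulo $M_r(R)$ for every $\eta\in L$
such that the off-diagonal entries of $A(\eta)$ are in $R$.
\end{prop}
\pf
Write $A(\delta)=a+M$, where $M\in M_r(R)$ and $a=\diag(a_i)$ is scalar on each block.
For $i,j$ in different blocks, $(a_i-a_j)^{-1}$ is a unit times a monomial in $\gm_R$.
The ideal $\gn$ generated by these elements is stable under $L$.
The subscripts ${\rm d}$ and ${\rm o}$ will denote the block diagonal part of a matrix and the rest.

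We look for $g=1+H$ with $H=H_{\rm o}$.
We have $A^g(\delta)=a+M'$ with $M'=(M+MH)_{\rm d}$, provided that
\[
 H=-\ad(a)^{-1}\bigl(\delta H+(M+MH)_{\rm o}-H(M+MH)_{\rm d}\bigr).
\]
On matrices with entries in $\gn$, the right hand side is an $\gn$-adic contraction.
Hence there is a solution $H$.

Put $C:=(A^g)_{\rm o}$, so that $C(\delta)=0$. By (\ref{eq;flat}),
\[
 [a,C(\eta)]=C([\delta,\eta])-\delta C(\eta)-[M',C(\eta)]
 \qquad(\eta\in L).
\]
The entries of $C(L)$ lie in $z^mR$ for some $m$.
If they lie in $z^m\gn^j$, the equation shows that they lie in $z^m\gn^{j+1}$.
Therefore $C=0$.
Finally, the block diagonal part of $gA^g=Ag+dg$ is
$A^g=A_{\rm d}+(A_{\rm o}H)_{\rm d}$, which gives the last claim.
\qed

\section{Flat connections over valued fields}

\subsection{Statement}

In this section, we consider the following data.
\begin{itemize}
\item
An algebraically closed field $k$, and a valuation ring $\go\supset\Q$ of $k$,
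with maximal ideal $\gm$ and residue field $\kappa$.
\item
A $k$-vector space $\Omega$ of any dimension, and a derivation $d$ of degree one
of the graded ring $\bigwedge_k\Omega$ with $d^2=0$.
\item
An $\go$-submodule $\Lambda\subset\Omega$ which spans $\Omega$ over $k$,
is generated over $\go$ by closed forms,
and contains $df/f$ for every $f\in k^\times$.
\end{itemize}
For any ideal $\ga\subset\go$, we then have $d\ga\subset\ga\Lambda$ and
$d(\ga\Lambda)\subset\ga\,\Lambda\wedge\Lambda$.
A matrix $A\in M_r(\Omega)$ is called flat if $dA+A\wedge A=0$,
and \emph{reduced} if $A_{ij}\in\Lambda$ for all $i\neq j$.

\begin{thm}\label{thm;local}
Assume that $\go$ has finite rank.
For any flat $A\in M_r(\Omega)$, there is $g\in\GL_r(k)$ such that $A^g$ is reduced.
\end{thm}

\subsection{Improvement of a reduced matrix}

For a reduced matrix $A$, we put
\[
 \ga_{ij}:=\bigl\{\epsilon\in\go\bigm|\epsilon\,(A_{ii}-A_{jj})\in\Lambda\bigr\}.
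\]
These ideals are non-zero, and $\ga_{il}\cap\ga_{lj}\subset\ga_{ij}$.

\begin{lem}\label{lem;improve}
Let $A$ be flat and reduced, and let $N\geq0$.
There is $g\in\GL_r(\go)$ such that $A^g\equiv A$ modulo $M_r(\Lambda)$
and $(A^g)_{ij}\in\ga_{ij}^N\Lambda$ for $i\neq j$.
\end{lem}
\pf
Assume $A_{ij}\in\ga_{ij}^N\Lambda$ for all $i\neq j$. We pass from $N$ to $N+1$.

Take a pair with $\ga:=\ga_{ij}\neq\go$, and put $\omega:=A_{ii}-A_{jj}$.
By flatness,
\[
 \omega\wedge A_{ij}=-dA_{ij}-\sum_{l\neq i,j}A_{il}\wedge A_{lj}
 \in\ga^N\Lambda\wedge\Lambda .
\]
By (V5), there are $b\in\ga^N$ and a free submodule $\Lambda_0\subset\Lambda$ of finite rank with
$\omega\in k\Lambda_0$, $A_{ij}\in b\Lambda_0$ and
$\omega\wedge A_{ij}\in b\,\Lambda_0\wedge\Lambda_0$.
Choose a basis $\theta_1,\theta_2,\ldots$ of $\Lambda_0$ with $\theta_1=\epsilon\omega$.
Since $\omega\notin\Lambda$, we have $\epsilon\in\go$, and hence $\epsilon\in\ga$.
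If $A_{ij}=\sum c_l\theta_l$, then $c_1\in b\go$, and $c_l\in\epsilon b\go$ for $l\geq2$.
So $H_{ij}:=-\epsilon c_1$ satisfies
\begin{equation}\label{eq;division}
 H_{ij}\in\ga^{N+1},\qquad A_{ij}+H_{ij}(A_{ii}-A_{jj})\in\ga^{N+1}\Lambda .
\end{equation}

We treat the proper ideals $\ga$ among the $\ga_{ij}$ one at a time, from the largest to the smallest.
Define $H_{ij}$ as above if $\ga_{ij}=\ga$, and $H_{ij}:=0$ otherwise.
Let $\Delta$ be the diagonal part of $A$, and put $M:=A-\Delta$ and $g:=1+H$. Then
\[
 A^g=\Delta+g^{-1}\bigl(M+[\Delta,H]+MH+dH\bigr).
\]
The matrices whose $(i,j)$-entry lies in $\ga_{ij}^N$ for all $i,j$ form an $\go$-algebra $\cA$.
It contains $g$, and also $g^{-1}$ by the Cayley-Hamilton theorem.
Hence $A^g-\Delta\in\cA\Lambda$, so the assumption for $N$ is preserved,
and the ideals $\ga_{ij}$ do not change.
We also have $A^g\equiv A+[\Delta,H]$ modulo $\ga^{N+1}\Lambda$.
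By (\ref{eq;division}), the entries with $\ga_{ij}=\ga$ now satisfy the claim for $N+1$,
and those with $\ga_{ij}\supsetneq\ga$ continue to satisfy it.
\qed

\subsection{Extension of the field}

Let $(k,\go)\subset(k',\go')$ be an extension of algebraically closed,
non-trivially valued fields, and let $(t_\alpha)$ be a transcendence basis of $k'/k$.
We put
\[
 \Omega':=(k'\otimes_k\Omega)\oplus\bigoplus_\alpha k'\,dt_\alpha .
\]
There is a unique derivation $d:k'\to\Omega'$ which extends $d$ and sends $t_\alpha$ to $dt_\alpha$.
We extend it to $\bigwedge\Omega'$ by the given $d$ on $\Omega$ and by $d(dt_\alpha)=0$.
The derivation $d^2$ vanishes on $k$, on $\Omega$, and on the $t_\alpha$ and $dt_\alpha$,
and so $d^2=0$.
Let $\Lambda'$ be the $\go'$-module generated by $\Lambda$ and the forms $df/f$ $(f\in k'^{\times})$.
The new data satisfy our assumptions.

\begin{lem}\label{lem;descent}
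Let $A\in M_r(\Omega)$.
If $A^g$ is reduced with respect to $\Lambda'$ for some $g\in\GL_r(k')$,
then $A^{g_0}$ is reduced with respect to $\Lambda$ for some $g_0\in\GL_r(k)$.
\end{lem}
\pf
For $i\neq j$, we have finite sums
\begin{equation}\label{eq;certificate}
 (A^g)_{ij}=\sum_l b_{ijl}\,\lambda_l+\sum_l c_{ijl}\,\frac{df_l}{f_l},
 \qquad b_{ijl},c_{ijl}\in\go',\quad\lambda_l\in\Lambda,\quad f_l\in k'^{\times}.
\end{equation}
Take a finitely generated $k$-algebra $B\subset k'$ containing
the entries of $g^{\pm1}$ and all $b_{ijl}$, $c_{ijl}$, $f_l^{\pm1}$.
After enlarging $B$, we may assume that it is \'etale over $k[t_1,\ldots,t_m]$
for finitely many of the $t_\alpha$.
Then $d$ maps $B$ into the submodule
$\Omega_B:=(B\otimes_k\Omega)\oplus\bigoplus_{\alpha\leq m}B\,dt_\alpha$ of $\Omega'$,
and (\ref{eq;certificate}) is an identity in $\Omega_B$.

By (V4), there is a $k$-algebra homomorphism $s:B\to k$ which sends all $b_{ijl}$ and $c_{ijl}$ into $\go$.
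Let $s_*:\Omega_B\to\Omega$ be the $s$-semilinear map which is the identity on $\Omega$
and sends $dt_\alpha$ to $d(s(t_\alpha))$.
The derivations $s_*\circ d$ and $d\circ s$ from $B$ to $\Omega$ agree on $k[t_1,\ldots,t_m]$,
and hence on $B$.
Applying $s_*$ to (\ref{eq;certificate}), we see that $g_0:=s(g)$ has the desired property.
\qed

\subsection{Valuations of rank one}\label{subsection;rank1}

We prove Theorem \ref{thm;local} when $\go$ has rank one.
By (V2) and Lemma \ref{lem;descent}, we may assume that
$k$ is spherically complete and $|k^\times|=\R_{>0}$.

\subsubsection{Bounded derivations}

We define a seminorm on $\Omega$ by
$\|\theta\|:=\inf\{|c|\mid c\in k^\times,\ \theta\in c\Lambda\}$.
Then
\[
 \{\theta\mid\|\theta\|<1\}=\gm\Lambda\subset\Lambda\subset\{\theta\mid\|\theta\|\leq1\}.
\]
The norm of a matrix is the maximum of the norms of its entries.
Let $\cL$ be the $\go$-module of the $k$-linear functionals $\delta$ on $\Omega$
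which map $\Lambda$ into $\go$. By (V3),
\begin{equation}\label{eq;max}
 \|\theta\|=\max_{\delta\in\cL}|\theta(\delta)|,
\end{equation}
and we shall use that the maximum is attained.
Each $\delta\in\cL$ acts on $k$ by the derivation $\delta f:=df(\delta)$,
and $|\delta f|\leq|f|$. The formula
\begin{equation}\label{eq;bracket}
 \theta([\delta,\eta]):=\delta(\theta(\eta))-\eta(\theta(\delta))-d\theta(\delta,\eta)
\end{equation}
is $k$-linear in $\theta$.
Evaluating it on closed generators of $\Lambda$, we see that $[\delta,\eta]\in\cL$.

We say that $A$ is \emph{$\cL$-flat} if (\ref{eq;flat}) holds for all $\delta,\eta\in\cL$.
It means that the operators $\nabla_\delta=\delta+A(\delta)$ on $k^r$ satisfy
$[\nabla_\delta,\nabla_\eta]=\nabla_{[\delta,\eta]}$.
Flat matrices are $\cL$-flat.
We show by induction on $r$ that any $\cL$-flat matrix can be made reduced.
There is nothing to prove for $r=1$.

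Suppose that the indices are divided into consecutive blocks, and that $i$ is in the $\beta(i)$-th block.
By \emph{shearing} we mean the change of frame $g=\diag(c^{\beta(i)})$ with $0<|c|<1$.
It multiplies $A_{ij}$ $(i\neq j)$ by $c^{\beta(j)-\beta(i)}$, and adds elements of $\Lambda$ to the diagonal.

Suppose that a non-zero proper subspace of $k^r$ is stable under all $\nabla_\delta$.
In an adapted basis, the lower left block of $A$ has seminorm $0$ by (\ref{eq;max}),
and the two diagonal blocks are $\cL$-flat.
We make them reduced by the induction hypothesis.
A shearing with small $|c|$ then makes $A$ reduced.

Hence we may assume that there is no such subspace, in which case we call $A$ \emph{irreducible}.
Subtracting the scalar $r^{-1}\Tr A$ does not affect
$\cL$-flatness, irreducibility, or the off-diagonal entries of any $A^g$.
So we may also assume that $\|\Tr A^g\|\leq1$ for all $g$.

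\subsubsection{A frame of minimal norm}

\begin{lem}\label{lem;norm1}
There is $g\in\GL_r(k)$ such that $\|A^g\|\leq1$.
\end{lem}
\pf
Put $\rho:=\inf_g\max(1,\|A^g\|)$. We first show that the infimum is attained.
There are norms $|\cdot|_j$ on $k^r$ and numbers $\rho_j\to\rho$ with
$|\nabla_\delta v|_j\leq\rho_j|v|_j$ for all $v\in k^r$ and $\delta\in\cL$,
namely the maximum norms in suitable bases.
Rescale them so that the largest norm of a vector of the standard basis is $1$.
The limit along a non-principal ultrafilter is a non-zero seminorm with
$|\nabla_\delta v|\leq\rho|v|$.
Its kernel is stable under all $\nabla_\delta$, and so it is a norm by irreducibility.
In an orthonormal basis, which exists by (V3), we have $\|A\|\leq\rho$.
We use this basis.

Assume $\rho>1$, and take $c_0\in k$ with $|c_0|=\rho$.
Let $\Abar(\delta)\in M_r(\kappa)$ be the reduction of $c_0^{-1}A(\delta)$.
These matrices have trace zero, and they commute by (\ref{eq;flat}).
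A change of frame by $g\in\GL_r(\go)$ preserves $\|A\|\leq\rho$, and conjugates them.

If they are all nilpotent, we may assume that they are all strictly upper triangular.
Then $\|A_{ij}\|<\rho$ for $i\geq j$ by (\ref{eq;max}).
A shearing with blocks of size one and $|c|$ close to $1$ gives $\|A\|<\rho$, which is impossible.

So some $\Abar(\delta)$ is not nilpotent.
Since its trace is zero, it has two distinct eigenvalues.
We fix this $\delta$, and may assume that $\Abar(\delta)$ consists of two diagonal blocks
without a common eigenvalue.
Write $A^{11},A^{12},A^{21},A^{22}$ for the blocks of $A$.
The linear map
\[
 \Phi(H):=A^{22}(\delta)H-HA^{11}(\delta)
\]
is bijective and satisfies $|\Phi(H)|=\rho|H|$.
Put $\sigma:=|A^{21}(\delta)|/\rho<1$. The map
\[
 H\longmapsto-\Phi^{-1}\bigl(A^{21}(\delta)+\delta H-HA^{12}(\delta)H\bigr)
\]
preserves $\{|H|\leq\sigma\}$, and has Lipschitz constant at most $\max(\rho^{-1},\sigma)$ there.
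Let $H$ be its fixed point.
The change of frame $\left(\begin{smallmatrix}1&0\\H&1\end{smallmatrix}\right)$
does not change $\Abar(\delta)$, and it gives $A^{21}(\delta)=0$.
In the new frame, (\ref{eq;flat}) yields
\[
 \Phi\bigl(A^{21}(\eta)\bigr)=A^{21}([\delta,\eta])-\delta A^{21}(\eta)
 \qquad(\eta\in\cL).
\]
Hence $\rho\|A^{21}\|\leq\|A^{21}\|$, and so $\|A^{21}\|=0$.
This contradicts irreducibility. Therefore $\rho=1$.
\qed

\subsubsection{The residual Lie algebra}

We may now assume $\|A\|\leq1$.
Each $\nabla_\delta$ induces an additive operator $\overline\nabla_\delta$ on $\kappa^r$.
From here on, $\Abar(\delta)$ denotes the reduction of $A(\delta)$.
Let $\cN\subset\cL$ be the submodule of the functionals which map $\Lambda$ into $\gm$.
For $\eta\in\cN$ and $f\in k$, we have $\eta f\in\gm f$.
Hence $\overline\nabla_\eta=\Abar(\eta)$ is $\kappa$-linear.
Applying (\ref{eq;bracket}) to closed generators of $\Lambda$, we obtain $[\cL,\cN]\subset\cN$.
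Therefore
\[
 \gs:=\{\Abar(\eta)\mid\eta\in\cN\}
\]
is a Lie subalgebra of $M_r(\kappa)$, and $[\overline\nabla_\delta,\gs]\subset\gs$ for all $\delta\in\cL$.

\begin{lem}\label{lem;dual}
If $\|\theta\|\leq1$ and $\theta(\eta)\in\gm$ for all $\eta\in\cN$, then $\theta\in\Lambda$.
\end{lem}
\pf
Assume $\theta\notin\Lambda$. Lift a $\kappa$-basis of $\Lambda/\gm\Lambda$ to elements $\lambda_\alpha\in\Lambda$.
The classes of $\theta$ and of the $\lambda_\alpha$ modulo $\gm\Lambda$ are linearly independent over $\kappa$,
so these elements form an orthonormal family.
By (V3), there is $\eta\in\cL$ with $\theta(\eta)=1$ and $\lambda_\alpha(\eta)=0$ for all $\alpha$.
It belongs to $\cN$, contrary to the assumption.
\qed

\begin{lem}\label{lem;solvable}
The Lie algebra $\gs$ is solvable.
\end{lem}
\pf
Take closed forms $\theta_1,\ldots,\theta_m$ whose $k$-span contains the entries of $A$.
Let $\cN_j\subset\cN$ consist of the functionals which annihilate $\theta_1,\ldots,\theta_j$,
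and put $\gs_j:=\Abar(\cN_j)$.
We have $\gs_0=\gs$ and $\gs_m=0$, so it suffices to show $[\gs_{j-1},\gs_{j-1}]\subset\gs_j$.

Let $\eta,\eta'\in\cN_{j-1}$, say with $|\theta_j(\eta')|\leq|\theta_j(\eta)|$.
By (\ref{eq;bracket}), the functional $\zeta:=[\eta,\eta']$ belongs to $\cN_{j-1}$, and
\[
 \theta_j(\zeta)=\eta(\theta_j(\eta'))-\eta'(\theta_j(\eta))\in\gm\cdot\theta_j(\eta).
\]
So $\zeta-\epsilon\eta\in\cN_j$ for some $\epsilon\in\gm$.
Hence $[\Abar(\eta),\Abar(\eta')]=\Abar(\zeta)=\Abar(\zeta-\epsilon\eta)\in\gs_j$.
\qed

\begin{lem}\label{lem;flag}
There is a filtration of $\kappa^r$ by subspaces stable under all $\overline\nabla_\delta$,
such that $\gs$ acts by scalars on each successive quotient.
\end{lem}
\pf
Let $\cA\subset M_r(\kappa)$ be the unital $\kappa$-algebra generated by $\gs$.
By Lie's theorem it is upper triangular in some basis.
So its nilpotent elements form an ideal $J$ with $J^r=0$, and $\cA/J$ is a product of copies of $\kappa$.
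For $\delta\in\cL$, the map $\tau:=[\overline\nabla_\delta,\,\cdot\,]$ is a derivation of the ring $\cA$.
If $x\in J$, then $0=\tau^r(x^r)\equiv r!\,\tau(x)^r$ modulo $J$, and so $\tau(x)\in J$.
Hence the subspaces $J^i\kappa^r$ are stable under $\overline\nabla_\delta$.
The derivation induced by $\tau$ on the commutative ring $\cA/J$ kills the idempotents.
So the primitive idempotents split each $J^i\kappa^r/J^{i+1}\kappa^r$ into stable summands,
on which $\gs$ acts by scalars. We refine the filtration accordingly.
\qed

Take a basis of $\kappa^r$ adapted to this filtration, and lift it to a basis of $\go^r$.
In the new frame we still have $\|A\|\leq1$.
The entries below the diagonal blocks have seminorm less than $1$, by (\ref{eq;max}).
The off-diagonal entries inside a diagonal block belong to $\Lambda$, by Lemma \ref{lem;dual}.
After a shearing with $|c|$ close to $1$, the latter are unchanged,
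and all entries outside the diagonal blocks have seminorm less than $1$.
Thus $A$ is reduced, and Theorem \ref{thm;local} is proved in rank one.

\subsection{Valuations of finite rank}

We use induction on the rank of $\go$. In rank zero, $\Lambda=\Omega$.
Otherwise, let $\gp$ be the prime ideal of height one, and put
$\go_1:=\go_\gp$ and $\Lambda_1:=\go_1\Lambda$.
The maximal ideal of $\go_1$ is $\gp$, and $\gp\Lambda_1\subset\Lambda$.

By Subsection \ref{subsection;rank1}, we may assume that $A$ is reduced with respect to $\Lambda_1$.
Put $i$ and $j$ in the same block if $A_{ii}-A_{jj}\in\Lambda_1$.
By Lemma \ref{lem;improve} for $\go_1$ with $N=1$,
we may assume that the entries outside the diagonal blocks lie in $\gp\Lambda_1$.
Write a diagonal block as $\omega\cdot1+M$, where $M$ has trace zero and entries in $\Lambda_1$.
Flatness gives
\[
 d\omega\cdot1+dM+M\wedge M\equiv0\pmod{\gp\,\Lambda_1\wedge\Lambda_1}.
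\]
Taking the trace, we obtain $d\omega\equiv0$, and hence $dM+M\wedge M\equiv0$.

By (V5), $\bigwedge_{\go_1}\Lambda_1$ is a subring of $\bigwedge_k\Omega$.
This subring and its ideal generated by $\gp$ are stable under $d$.
Hence the field $\go_1/\gp$, the valuation ring $\go/\gp$,
the space $\Lambda_1/\gp\Lambda_1$ and the submodule $\Lambda/\gp\Lambda_1$
satisfy the assumptions of this section, and the reduction of $M$ is flat.
The rank of $\go/\gp$ is smaller than that of $\go$.
So the reduction of $M$ becomes reduced after a change of frame,
which we lift to an invertible matrix over $\go_1$.
We do so for each block.
The off-diagonal entries inside the blocks are then in $\Lambda$,
and the entries outside the blocks remain in $\gp\Lambda_1\subset\Lambda$.
This completes the proof of Theorem \ref{thm;local}.
\qed

\section{Resolution of turning points}

\subsection{From valuations to a model}

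\begin{lem}\label{lem;model}
Suppose that we are given a non-empty open set $U\subset X\setminus D$,
and a finite set $S(\go)\subset\Kbar^\times$ for each $\go\in\cV$.
Then there exist $\go_1,\ldots,\go_m\in\cV$,
a model $(X',D')$ such that $X'\setminus D'$ is an open subset of $U$,
and a covering $Y$ whose function field contains all $S(\go_j)$, with the following properties.
\begin{enumerate}
\item[(a)]
Each $c\in\bigcup_jS(\go_j)$ is a unit outside $D_Y$,
and at each point of $Y$ either $c$ or $c^{-1}$ is regular.
\item[(b)]
Let $Y_j$ be the open set where all elements of $S(\go_j)\cap\go_j$ are regular.
Then $Y=\bigcup_jY_j$.
\end{enumerate}
Properties {\rm(a)} and {\rm(b)} persist on any model above $X'$ whose divisor contains the inverse image of $D'$.
\end{lem}
\pf
The set $\{\go'\in\cV\mid S(\go)\cap\go\subset\go'\}$ is an open neighbourhood of $\go$.
By (V1), the sets attached to finitely many $\go_1,\ldots,\go_m$ cover $\cV$.
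Let $S$ be the set of all conjugates over $K$ of the elements of the $S(\go_j)$.
Put $K_1:=K(S)$, with Galois group $G$, and let $X_1$ be the normalization of $X$ in $K_1$.
Shrink $U$ so that, over $U$, the map $X_1\to X$ is \'etale and the elements of $S$ are units.

Let $Y_0$ be the normalization of the closure of the graph of the rational map
$X_1\dashrightarrow(\mathbb{P}^1)^S$ given by $S$.
The group $G$ acts on $Y_0$, and $Y_0/G\to X$ is projective and an isomorphism over $U$.
Take a resolution $X'\to Y_0/G$ which is an isomorphism over $U$,
such that the complement $D'$ of $U$ is a simple normal crossing divisor.
The normalization $Y$ of $X'$ in $K_1$ maps to $Y_0$, which gives (a).

For $Q\in Y$, take $\go\in\cV$ dominating $\cO_{Y,Q}$, and $j$ such that $S(\go_j)\cap\go_j\subset\go$.
If an element $c$ of this set were not regular at $Q$, then by (a) its inverse would lie in the maximal ideal
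of $\cO_{Y,Q}$, and so in that of $\go$. This is impossible, and (b) follows.
The last claim follows by pull back.
\qed

Let $P\in X'$ be a closed point, and use the notation of Subsection \ref{subsection;good}.
By Abhyankar's lemma \cite[Expos\'e XIII, \S5]{sga1}, for a suitable $e$ the map
$\Spec R_*\to X'$ lifts to $Y$.
The lift extends to $\Spec R$, because $R$ is normal and $q$ is finite.
Its image lies in some $Y_j$.
In this way we embed $K_1$ in the fraction field of $R$.
By (a), each $c\in S(\go_j)$ becomes a unit times $z^m$ with $m\geq0$ or $m\leq0$.

\subsection{Proof of Theorem \ref{thm;main}}\label{subsection;main}

Take a non-empty open set $U\subset X\setminus D$ on which $\cF$ is a subbundle of the tangent bundle,
and on which $\cE$ has a frame whose connection matrix $A_0$ has no poles.
For $\go\in\cV$, we put
\[
 k:=\Kbar,\qquad \Omega:=\Kbar\otimes\cF^\vee,\qquad
 \Lambda_\go:=\sum_{f\in\Kbar^\times}\go\,\frac{df}{f},
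\]
where $d$ is the exterior derivative along $\cF$.
By Theorem \ref{thm;local} and Lemma \ref{lem;improve}, there is $g\in\GL_r(\Kbar)$
such that $A:=A_0^g$ satisfies $A_{ij}\in\ga_{ij}^N\Lambda_\go$ for $i\neq j$.
Finitely generated ideals of $\go$ are principal.
Hence there are non-zero $\epsilon_{ij}\in\go$ for which the forms
$\epsilon_{ij}(A_{ii}-A_{jj})$ and $\epsilon_{ij}^{-N}A_{ij}$ belong to $\Lambda_\go$.
Write each of them as a finite sum $\sum c_l\,df_l/f_l$ with $c_l\in\go\setminus\{0\}$.

Let $S(\go)$ be any finite subset of $\Kbar^\times$ containing $\det g$, the non-zero entries of $g$,
and all these $\epsilon_{ij}$, $c_l$ and $f_l$. We apply Lemma \ref{lem;model}.
On $Y_j$, the matrix $g$ attached to $\go_j$ is invertible over $\cO_Y(*D_Y)$,
and the functions $\epsilon$ and $c_l$ attached to $\go_j$ are regular.
Since $f_l$ is a unit outside $D_Y$, the form $df_l/f_l$ is a section of the locally free sheaf
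$q^*\Omega^1_{X'}(\log D')$.
Indeed, $Y$ is normal, so it is enough to check this in codimension one,
where that sheaf equals $\Omega^1_Y(\log D_Y)$.
Thus the open sets $Y_j$ have the required property.
\qed

Let us deduce Corollary \ref{cor;arcs}.
We may assume that $U=X'\setminus D'$ is affine, and we put $\widetilde U:=Y\setminus D_Y$.
Let $\Sigma$ consist of lifts to $\Omega^1_{\widetilde U}$ of the diagonal entries of
the finitely many matrices $A$.
Since $Y$ is proper, $\gamma$ extends to a map from $\Spec\C[\![t]\!]$ to some $Y_j$.
Since $\gamma$ is tangent to $\cF$, the pull back of a one form depends only on its restriction to $\cF$.
So the off-diagonal entries of $\gamma^*A$ are combinations of the forms
$\gamma^*(df_l/f_l)$ with coefficients in $\C[\![t]\!]$.
\qed

\begin{rem}\label{rem;clean}
{\rm
Let $P$ be a closed point of the model of Theorem \ref{thm;main}, or of a model above it.
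Suppose that each $A_{ii}-A_{jj}$ is weakly logarithmic at $P$ or has an order in
$\Q_{\leq0}^\ell\setminus\{0\}$.
Then Proposition \ref{prop;split} applies to a general $\C$-linear combination $\delta$
of generators of $L$.
It decomposes $\cE\otimes R_*$ into blocks, each of which is a scalar form plus a weakly logarithmic matrix.
This holds for any $\cF$.
What we cannot do for $2\leq\rank\cF\leq n-1$ is to achieve this condition on the diagonal forms at all points.}
\end{rem}

\subsection{Proof of Theorem \ref{thm;formal}}

\subsubsection{The case of a vector field}

We prove (1), which contains the case $\rank\cF=1$ of (2).
In Subsection \ref{subsection;main}, we choose $U$ so that $\del$ has neither zeros nor poles on it.
For $\go\in\cV$ with its matrix $A$, let $T(\go)$ be the set of the non-zero elements among
$A_{ii}(\del)$ and $A_{ii}(\del)-A_{jj}(\del)$.
We include in $S(\go)$ the elements of $T(\go)$ and their mutual quotients.
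Let $(X',D')$, $Y$, $\go_j$ and $G$ be the result of Lemma \ref{lem;model}.

We blow up once more, to separate zeros and poles.
Let $\gb$ be the image of $\del:\Omega^1_{X'}(\log D')\to K$.
For $a\in\bigcup_jT(\go_j)$, write
$\prod_{\sigma\in G}(\xi-\sigma a)=\sum_{i}s_i\,\xi^{i}$ with $s_i\in K$, and put
$\gc_a:=\sum_is_i\,\gb^{i}$.
These are fractional ideals of $X'$, trivial outside $D'$.

For such a fractional ideal $\gc$, let $\gc^\sharp$ be the smallest fractional ideal
which contains $\gc$ and is stable under $\Theta_{X'}(-\log D')$.
(This is the monomial saturation used in \cite{atw}.)
At a closed point it is generated by the monomials $z^m$ which occur in the expansions
$\sum_mf_m(z_{\ell+1},\ldots,z_n)\,z^m$ of the elements of $\gc$.
Under the blow up of an intersection of components of $D'$,
the sheaf $\Omega^1(\log D')$ is replaced by its pull back.
Hence the formation of $\gb$, $\gc_a$ and $\sharp$ commutes with such blow ups.
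Finitely many locally monomial ideals can be made principal by a sequence of such blow ups \cite{goward}.
So we may assume that $\gb^\sharp$ and all $\gc_a^\sharp$ are locally principal.

Let $P$ be a closed point, and lift $\Spec R$ to some $Y_j$.
Let $b$ be the monomial which generates $\gb^\sharp$ at $P$.
Then $\delta:=b^{-1}\del$ is a logarithmic vector field whose coefficients have no common factor.
So it generates $K\del\cap\Theta_{X'}(-\log D')_P$.

For $w\in\R_{\geq0}^\ell$, consider the valuation
$v_w\bigl(\sum f_mz^m\bigr):=\min\{\langle w,m\rangle\mid f_m\neq0\}$ of $R_*$.
We have $v_w(\gc)=v_w(\gc^\sharp)$, and so $v_w(\gb)=v_w(b)$ and $v_w(\gc_a)$ are linear in $w$.
By Gauss' lemma,
\[
 v_w(\gc_a)-|G|\,v_w(b)=\sum_{\sigma\in G}\min\bigl\{v_w(\sigma a/b),\,0\bigr\}.
\]
Each $\sigma a/b$ is a unit times a monomial, so each summand is concave in $w$.
Since the sum is linear, each summand is linear.
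It follows that $a/b$ is a unit times $z^m$ with $m\geq0$ or $m\leq0$.

Let $A$ be the matrix attached to $\go_j$.
We have shown that each of $A_{ii}(\delta)$ and $A_{ii}(\delta)-A_{i'i'}(\delta)$
is either in $R$, or a unit times $z^m$ with $m\in\Q_{\leq0}^\ell\setminus\{0\}$.
The exponents $m$ are totally ordered, because $S(\go_j)$ contains the quotients of the elements of $T(\go_j)$.
The off-diagonal entries of $A(\delta)$ are in $R$, by Theorem \ref{thm;main}.
So Proposition \ref{prop;split}, applied to the module $L$ of the whole foliation $\cF$,
gives a decomposition stable under $\nabla$.
On the block containing $i$, the matrix of $\nabla_\delta$ is congruent to the scalar $A_{ii}(\delta)$ modulo $M_r(R)$.
For each block we choose such an $i$, and define a form $\omega$ along $K\del$ by
$\omega(\delta):=A_{ii}(\delta)$ if this element is not in $R$, and by $\omega:=0$ otherwise.
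A form along a foliation of rank one is closed, and so this is a good formal structure.
\qed

\subsubsection{The case $\cF=\Theta_K$}

Here we have to integrate the diagonal forms.

\begin{lem}\label{lem;integrate}
Let $Z$ be regular and projective over $X$, with a simple normal crossing divisor
given by $z_1\cdots z_\ell=0$ at a closed point $Q$.
Let $\omega$ be a germ at $Q$ of a one form with poles along this divisor, such that $d\omega$ is logarithmic.
Then $\omega-df$ is logarithmic for some $f\in\cO_{Z,Q}[(z_1\cdots z_\ell)^{-1}]$.
\end{lem}
\pf
Put $\delta_i:=z_i\del_{z_i}$ for $i\leq\ell$ and $\delta_i:=\del_{z_i}$ for $i>\ell$.
Assume that no $\omega(\delta_i)$ has a pole along $z_1\cdots z_{l-1}=0$, where $l\leq\ell$.
Let $\mu$ bound the order of the pole of $h:=\omega(\delta_l)$ along $z_l=0$.
Take a polynomial $p$ with $p(-j)=-1/j$ for $1\leq j\leq\mu$,
and put $f:=p(\delta_l)h$ and $\omega':=\omega-df$.
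Then $f$ has no pole along $z_1\cdots z_{l-1}=0$, and $\omega'(\delta_l)$ has no pole along $z_l=0$.
Neither has
\[
 \delta_l\bigl(\omega'(\delta_i)\bigr)=\delta_i\bigl(\omega'(\delta_l)\bigr)+d\omega(\delta_l,\delta_i).
\]
Since $\delta_l$ preserves the order of a pole along $z_l=0$, no $\omega'(\delta_i)$ has such a pole.
We conclude by induction on $l$.
\qed

Take $Y$ as in Theorem \ref{thm;main}, and a resolution $Z\to Y$
on which the inverse image of $D_Y$ has simple normal crossings.
For each of the local frames, $dA_{ii}=-\sum_{l\neq i}A_{il}\wedge A_{li}$ is logarithmic.
For $\go\in\cV$, choose a closed point $Q\in Z$ with $\cO_{Z,Q}\subset\go$.
By Lemma \ref{lem;integrate} at $Q$, we obtain $g\in\GL_r(\Kbar)$ and $h_1,\ldots,h_r\in\Kbar$ such that
\[
 A_0^g-\diag(dh_1,\ldots,dh_r)\in M_r(\Lambda_\go).
\]
We repeat the argument of Subsection \ref{subsection;main} for the entries of this matrix.
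This time we include in $S(\go)$ the non-zero elements among $h_i$ and $h_i-h_j$, and their mutual quotients.

At each closed point of the resulting model, $\cE\otimes R_*$ has a basis with matrix
$\diag(dh_i)+M$, where $M$ is logarithmic.
Each $h_i$ and $h_i-h_j$ is either in $R$, or a unit times $z^m$ with $m\in\Q_{\leq0}^\ell\setminus\{0\}$,
and these $m$ are totally ordered.
Let $h$ be a function of the latter kind, and put $\delta:=\sum_{l\leq\ell}z_l\del_{z_l}$.
Then $\delta h$ is a unit times $h$, because $\sum m_l\neq0$.
So $\ord(dh)=m$, and Proposition \ref{prop;split} applies to $\delta$.
It gives a good formal structure whose forms are the differentials of representatives of the $h_i$ modulo $R$,
the zero class being represented by $0$.
This completes the proof of Theorem \ref{thm;formal}.
\qed

\begin{rem}\label{rem;divisor}
{\rm
Suppose that $\cF=\Theta_K$ and that $\nabla$ has no poles outside $D$, as in \cite{mochi1}.
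Then the components of $D'$ which are not in $\pi^{-1}(D)$ can be dropped afterwards.
Indeed, by Kedlaya's numerical criterion \cite[\S4]{ked1},
the existence of a good formal decomposition after ramification is equivalent to the linearity of
the irregularities of $\cE$ and $\cE^\vee\otimes\cE$ on the cone of monomial valuations,
and this condition is not affected.}
\end{rem}

\subsection{An example}

We show that ``weakly logarithmic'' cannot be replaced by ``logarithmic'' in Definition \ref{df;good}
without making Theorem \ref{thm;formal} false.
We use the foliation of Euler's equation, which is also the standard obstruction to
making a foliation logarithmically smooth (see the introduction of \cite{abtw}).
On $X=\C^2$, let
\[
 \del=x^2\del_x+(y-x)\del_y,\qquad\cF=K\del .
\]
Let $D=\{x=0\}$, and let $\cE$ be free with a basis $v_1,v_2$ such that
\[
 \nabla_\del v_1=-v_1,\qquad\nabla_\del v_2=xy\,v_1 .
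\]

\begin{prop}\label{prop;example}
Every model has a closed point at which, for every $e$,
the module $\cE\otimes R_*$ has no basis whose connection matrix is block diagonal
with each block a scalar form plus a logarithmic matrix.
\end{prop}
\pf
The series $\varphi=\sum_{j\geq1}(j-1)!\,x^j$ satisfies $x^2\varphi'=\varphi-x$.
It diverges, and hence it is transcendental over $\C(x)$.
So the arc $y=\varphi(x)$ lifts to any model. Let $P$ be its center.
Put $x=t^e$ and $u=y-\varphi(x)$.
This embeds $K$ in the local ring $B:=\C(\!(t)\!)[\![u]\!]$, on which $\del=x^2\del_x+u\del_u$.
Modulo $u$, the coordinates at $P$ are non-zero elements of $x\C[\![x]\!]$, so they have $e$-th roots in $B$.
By Taylor expansion along the arc, we obtain a homomorphism $R_*\to B$ which commutes with $\del$.

Suppose that there is such a basis with a single block.
Logarithmic forms restrict to $\C[\![t]\!]\,dt/t$ on the arc $u=0$.
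So the restriction of $\nabla$ to the arc has only one irregular value.
But it is an extension of two connections of rank one with irregular values $0$ and $1/x$,
which is a contradiction.

Suppose that there are two blocks.
Since $B$ is local, one of them maps isomorphically onto the quotient $(\cE\otimes B)/Bv_1$.
So there is a flat section $v_2+p\,v_1$ with $p=\sum_jp_j(t)\,u^j\in B$.
It satisfies $\del p-p+x(\varphi+u)=0$.
The coefficient of $u$ gives $x^2\,dp_1/dx+x=0$, which has no solution in $\C(\!(t)\!)$.
\qed

\begin{thebibliography}{99}

\bibitem{abtw}
D. Abramovich, A. Belotto da Silva, M. Temkin and J. W{\l}odarczyk,
{\em Principalization on logarithmically foliated orbifolds},
arXiv:2503.00926.

\bibitem{atw}
D. Abramovich, M. Temkin and J. W{\l}odarczyk,
{\em Principalization of ideals on toroidal orbifolds},
J. Eur. Math. Soc. {\bf 22} (2020), 3805--3866.

\bibitem{goward}
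R. Goward,
{\em A simple algorithm for principalization of monomial ideals},
Trans. Amer. Math. Soc. {\bf 357} (2005), 4805--4812.

\bibitem{sga1}
A. Grothendieck and M. Raynaud,
{\em Rev\^etements \'etales et groupe fondamental (SGA 1)},
Lecture Notes in Mathematics {\bf 224}, Springer, 1971.

\bibitem{hironaka}
H. Hironaka,
{\em Resolution of singularities of an algebraic variety over a field of characteristic zero I, II},
Ann. of Math. {\bf 79} (1964), 109--326.

\bibitem{ht}
H. Hu and J.-B. Teyssier,
{\em Cohomological boundedness for flat bundles on surfaces and applications},
arXiv:2204.14230.

\bibitem{ingleton}
A. W. Ingleton,
{\em The Hahn-Banach theorem for non-Archimedean valued fields},
Proc. Cambridge Philos. Soc. {\bf 48} (1952), 41--45.

\bibitem{ked1}
K. S. Kedlaya,
{\em Good formal structures for flat meromorphic connections, I: Surfaces},
Duke Math. J. {\bf 154} (2010), 343--418.

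\bibitem{ked2}
K. S. Kedlaya,
{\em Good formal structures for flat meromorphic connections, II: Excellent schemes},
J. Amer. Math. Soc. {\bf 24} (2011), 183--229.

\bibitem{ked3}
K. S. Kedlaya,
{\em Good formal structures for flat meromorphic connections, III: Irregularity and turning loci},
Publ. Res. Inst. Math. Sci. {\bf 57} (2021), arXiv:1308.5259.

\bibitem{levelt}
A. H. M. Levelt,
{\em Jordan decomposition for a class of singular differential operators},
Ark. Mat. {\bf 13} (1975), 1--27.

\bibitem{mochi1}
T. Mochizuki,
{\em Good formal structure for meromorphic flat connections on smooth projective surfaces},
in Algebraic Analysis and Around, Adv. Stud. Pure Math. {\bf 54} (2009), arXiv:0803.1346.

\bibitem{mochi2}
T. Mochizuki,
{\em Wild harmonic bundles and wild pure twistor $D$-modules},
Ast\'erisque {\bf 340}, 2011.

\bibitem{mochi3}
T. Mochizuki,
{\em Algebraic integrable connections with bounded irregularity},
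arXiv:2603.02750.

\bibitem{poonen}
B. Poonen,
{\em Maximally complete fields},
Enseign. Math. {\bf 39} (1993), 87--106.

\bibitem{robinson}
A. Robinson,
{\em Complete theories},
North-Holland, 1956.

\bibitem{vanrooij}
A. C. M. van Rooij,
{\em Non-Archimedean functional analysis},
Marcel Dekker, 1978.

\bibitem{sabbah}
C. Sabbah,
{\em \'Equations diff\'erentielles \`a points singuliers irr\'eguliers et ph\'enom\`ene de Stokes en dimension $2$},
Ast\'erisque {\bf 263}, 2000.

\bibitem{temkin}
M. Temkin,
{\em Desingularization of quasi-excellent schemes in characteristic zero},
Adv. Math. {\bf 219} (2008), 488--522.

\bibitem{zs}
O. Zariski and P. Samuel,
{\em Commutative algebra, Vol. II},
Van Nostrand, 1960.

\end{thebibliography}
\end{document}
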